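\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}

\begin{document}
\title{The Cost of Perfect Sample Privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A disclosure has perfect sample privacy if it is independent of each sample of a dataset. Rassouli, Rosas and G\"und\"uz showed that such a disclosure can reveal all but $O(\log n)$ bits of $n$ samples from a bounded alphabet. We determine how much must be withheld. For independent samples with arbitrary distributions, the loss equals the expected self-information of the least likely sample, up to $5.7$ bits. For i.i.d.\ samples we find its exact limit, and give a mapping that runs in near-linear time. For arbitrary joint distributions the same formula holds up to $\log n$, and this gap is essentially attained. The loss stays bounded for every stationary finite-state hidden Markov source, but not for every ergodic source. We also find the sharp rate at which the capacity for disclosing a latent feature reaches its limit.
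\end{abstract}
\begin{IEEEkeywords}
Data disclosure, perfect privacy, synergy, minimum entropy coupling, dependent rounding
\end{IEEEkeywords}

\section{Introduction}

\subsection{Context}
The owner of a dataset may wish to publish its collective features while saying nothing about any one entry. Perfect sample privacy~\cite{RRG} expresses this wish as exact statistical independence between the publication and each entry. The requirement is strict, yet it can be cheap. For $n$ fair coins, the parities of consecutive pairs meet it, and they reveal the dataset up to a single bit.

This construction depends on symmetry, and it stops being private as soon as the coins are biased. It is therefore natural to ask whether a bounded cost is an accident of the uniform distribution, and which feature of the data sets the cost in general. This paper answers both questions.

\subsection{Scenario and related work}
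Let $X^n=(X_1,\dots,X_n)$ be a dataset with finite alphabets $\X_i$ and marginals $p_i$. Call $Y$ \emph{private} if it is independent of $X_i$ for every $i$. The self-disclosure capacity $\hat I_s(X^n)$ of~\cite{RRG} is the largest value of $I(X^n;Y)$ over private $Y$. For a latent feature $W$, the capacity $I_s(W,X^n)$ is the largest value of $I(W;Y)$ over private $Y$ with $W-X^n-Y$. We study the loss $\Delta(X^n)=H(X^n)-\hat I_s(X^n)$.

Rassouli, Rosas and G\"und\"uz express these capacities as linear programs of exponential size \cite[Theorem 1]{RRG}, and prove that
\begin{equation}\label{old}
\max_i H(X_i)\le\Delta(X^n)\le\log\Big(\sum_{i=1}^n|\X_i|-n+1\Big).
\end{equation}
Their theorem on large datasets \cite[Theorem 4]{RRG} follows from the upper bound: with bounded alphabets and a positive entropy rate, the efficiency $\hat I_s(X^n)/H(X^n)$ tends to one. Private variables also appear as the synergistic variables of Quax \emph{et al.}~\cite{Quax}, and they underlie the information decomposition of~\cite{RMRB}. To our knowledge, \eqref{old} has remained the best general estimate. Its two sides differ by about $\log n$ even for i.i.d.\ biased coins.

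The quantity that turns out to govern the loss is
\begin{equation}\label{U}
U(X^n)=\E\Big[\max_{i}\log\frac1{p_i(X_i)}\Big].
\end{equation}
Finn and Lizier~\cite{FL} introduced it, for other purposes, as the \emph{union entropy}. They call $H(X^n)-U(X^n)$ the \emph{synergistic entropy}.

Three other lines of work are relevant. Minimum entropy coupling~\cite{CGV,Li} seeks one coupling of given marginals with low entropy. We need a random coupling whose mean is a prescribed joint distribution, but we share with Li~\cite{Li} the use of geometrically decreasing masses. Our limit for i.i.d.\ data is a minimum key entropy for the error-free perfect secrecy systems of Ho \emph{et al.}~\cite{Ho}. Finally, Lemma~\ref{approx} is a known rounding tool~\cite{ST,BCKM}.

\subsection{Contributions}
Our main result, Theorem~\ref{main}, states that for independent samples
\[
U(X^n)\le\Delta(X^n)\le U(X^n)+5.7,
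\]
whatever the number of samples, their alphabets and their distributions. So the self-disclosure capacity equals the synergistic entropy up to an absolute constant. For i.i.d.\ samples, Theorem~\ref{iid} identifies the exact limit of $\Delta(X^n)$, and Proposition~\ref{explicit} gives an explicit mapping with bounded loss.

We then drop independence. Theorem~\ref{general} shows that $U\le\Delta\le U+\log n$ always holds, and Example~\ref{lines} shows that the gap can be $\log(n-1)$. Theorem~\ref{markov} proves that the loss is bounded for stationary hidden Markov sources, while Example~\ref{sturm} gives an ergodic source with loss $\log n+O(1)$. Lastly, Theorem~\ref{rate} supplies the sharp rate for the other limit theorem on private disclosure, \cite[Theorem 3]{RRG}.

Section~\ref{s2} treats arbitrary datasets, Section~\ref{s3} proves the main result, and Section~\ref{s4} studies large datasets. Section~\ref{s5} lists what remains open.

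\subsection{Notation}
Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$. Symbols of probability zero are removed from the alphabets. We regard probability mass functions (pmfs) as vectors, write $\delta_x$ for the point mass at $x$, and write $\pi(x^n)=\frac1n\sum_i\delta_{x_i}$ for the type of $x^n$. For i.i.d.\ samples with pmf $p$ on $\X$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{type}
\E\|\pi(X^n)-p\|_1\le\sqrt{|\X|/n}.
\end{equation}

\section{Definitions and basic properties}\label{s2}

\subsection{The disclosure loss}
Let $\mathbb S$ be the polytope of pmfs on the support of $X^n$ with marginals $p_1,\dots,p_n$. A variable $Y$ is private exactly when the posterior $\mu_Y$ of $X^n$ lies in $\mathbb S$ almost surely. By concavity, splitting a posterior into vertices of $\mathbb S$ does not increase the conditional entropy. Hence, as in \cite[Theorem 1]{RRG},
\[
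\Delta(X^n)=\min_{Y\text{ private}}H(X^n|Y),
\]
and the minimum is attained by a finite-valued $Y$ whose posteriors are vertices. This holds even if $Y$ is allowed an infinite alphabet. Only the joint law of $(X^n,Y)$ matters, so we may build this pair from auxiliary variables and then use the mapping $p_{Y|X^n}$.

The loss also controls every latent feature.

\begin{proposition}\label{latent}
There is one private mapping such that $I(W;Y)\ge I(W;X^n)-\Delta(X^n)$ for every $W$ with $W-X^n-Y$. Moreover, $\Delta(X^n)=\max_W\,[I(W;X^n)-I_s(W,X^n)]$.
\end{proposition}
\begin{proof}
For an optimal $Y$ we have $I(W;X^n)-I(W;Y)=I(W;X^n|Y)\le H(X^n|Y)=\Delta(X^n)$. The choice $W=X^n$ attains the maximum.
\end{proof}

\subsection{Bounds for arbitrary datasets}
\begin{theorem}\label{general}
For every dataset and every pmf $\beta$ on the pairs $(i,x)$ with $x\in\X_i$,
\[
U(X^n)\le\Delta(X^n)\le\E\Big[\max_i\log\frac1{\beta(i,X_i)}\Big].
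\]
In particular, $\Delta(X^n)\le U(X^n)+\log n$.
\end{theorem}
\begin{proof}
Every $\mu\in\mathbb S$ satisfies $\mu(x^n)\le\min_ip_i(x_i)$. Hence $H(X^n|Y)=\E\log(1/\mu_Y(X^n))\ge U(X^n)$ for every private $Y$.

Let $\mu$ be a vertex of $\mathbb S$. Consider the matrix with rows $(i,x)$, columns $x^n\in\operatorname{supp}\mu$, and entries $1\{x_i=x\}$. Its columns are linearly independent, so some square submatrix that uses all of them has a nonzero determinant. A nonzero term of that determinant gives an injective map $\phi$ from columns to rows, with each $\phi(x^n)$ of the form $(i,x_i)$. Thus $\sum_{x^n}\beta(\phi(x^n))\le1$, and Gibbs' inequality yields
\[
H(\mu)\le\sum_{x^n}\mu(x^n)\log\frac1{\beta(\phi(x^n))}\le\sum_{x^n}\mu(x^n)\max_i\log\frac1{\beta(i,x_i)}.
\]
Average this over the posteriors of an optimal $Y$. For the last claim, take $\beta(i,x)=p_i(x)/n$.
\end{proof}

The lower bound is at least $\max_iH(X_i)$, and a uniform $\beta$ gives the upper bound $\log\sum_i|\X_i|$. The term $\log n$ is essentially optimal.

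\begin{example}\label{lines}
Let $q$ be a prime power and $n=q+1$. Evaluate $n$ pairwise non-proportional nonzero linear forms at a uniform point of $\mathbb F_q^2$, and call the values $X^n$. If a pmf on $\mathbb F_q^2$ makes all these forms uniform, then its nontrivial Fourier coefficients vanish, so it is uniform. Hence $\mathbb S$ is a single point, $\Delta=2\log q$ and $U=\log q$. The gap is $\log(n-1)$.
\end{example}

\section{A near-optimal disclosure mapping}\label{s3}

\subsection{Keys and exact roundings}
We will keep a key $Z$ secret and publish, for each sample, a table that turns the key into that sample. The values of the key are called \emph{atoms}.

\begin{definition}
Let $w=(w_z)$ be summable positive weights on a countable set $\mathcal Z$, and let $a=(a_z)$ be pmfs on a finite set $\X$. A random map $F:\mathcal Z\to\X$ is an \emph{exact rounding} of $(w,a)$ if
\begin{itemize}
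\item[(R1)] $F(z)$ has pmf $a_z$ for every $z$;
\item[(R2)] $\sum_zw_z\delta_{F(z)}=\sum_zw_za_z$ almost surely.
\end{itemize}
\end{definition}

\begin{lemma}\label{key}
Suppose that the samples are conditionally independent given a discrete variable $Z$ with pmf $w$, and that $(w,p_{X_i|Z})$ has an exact rounding for every $i$. Then $\Delta(X^n)\le H(Z)$.
\end{lemma}
\begin{proof}
Take the roundings $F_1,\dots,F_n$ independent of each other and of $Z$. By (R1), $(F_1(Z),\dots,F_n(Z))$ has the law of $X^n$. Let $Y=(F_1,\dots,F_n)$. Given $Y$, the key still has pmf $w$, so $F_i(Z)$ has pmf $p_i$ by (R2). Thus $Y$ is private, and $H(X^n|Y)\le H(Z)$.
\end{proof}

With finitely many atoms, (R2) can in general be met only approximately.

\begin{lemma}[\cite{ST,BCKM}]\label{approx}
If $\mathcal Z$ is finite, there is a random map $F$ satisfying (R1) such that, for every $x$ and almost surely,
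\[
\Big|\sum_zw_z\big(1\{F(z)=x\}-a_z(x)\big)\Big|\le\max\{w_z:a_z(x)>0\}.
\]
Here the maximum of the empty set is $0$.
\end{lemma}
\begin{proof}
Appendix~\ref{appA} recalls the argument.
\end{proof}

Privacy requires zero error. We obtain it by passing each error on to smaller atoms.

\begin{lemma}\label{exact}
Partition $\mathcal Z$ into finite nonempty blocks $\mathcal B_1,\mathcal B_2,\dots$ of total weights $m_1,m_2,\dots$. Put $h_b(x)=\max\{w_z:z\in\mathcal B_b,\ a_z(x)>0\}$ and $h_0=0$. Suppose that
\begin{equation}\label{slack}
h_b(x)\le m_{b+1}\,a_{z}(x)\qquad\text{for all } b\ge1,\ z\in\mathcal B_{b+1},\ x\in\X.
\end{equation}
Then $(w,a)$ has an exact rounding $F$, and it satisfies
\begin{equation}\label{blockerr}
\Big|\sum_{z\in\mathcal B_b}w_z\big(1\{F(z)=x\}-a_z(x)\big)\Big|\le h_{b-1}(x)+h_b(x).
\end{equation}
\end{lemma}
\begin{proof}
We define $F$ block by block, together with random vectors $e_b$ whose entries sum to zero and satisfy $|e_b(x)|\le h_b(x)$. Start with $e_0=0$. Given $e_{b-1}$, put $a'_z=a_z-e_{b-1}/m_b$ for $z\in\mathcal B_b$. By \eqref{slack}, $a'_z$ is a pmf, and its support lies in that of $a_z$. Apply Lemma~\ref{approx} to $(w,a')$ on $\mathcal B_b$, conditionally on the earlier blocks, and let
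\[
e_b=\sum_{z\in\mathcal B_b}w_z(\delta_{F(z)}-a'_z).
\]
Then $e_b$ has the required properties and has mean zero. Therefore $\E a'_z=a_z$ in every block, which gives (R1). Also $\sum_{z\in\mathcal B_b}w_z(\delta_{F(z)}-a_z)=e_b-e_{b-1}$. This proves \eqref{blockerr}. The sum over $b$ telescopes and $|e_b(x)|\le m_b\to0$, so (R2) holds.
\end{proof}

\subsection{Independent samples}
\begin{theorem}\label{main}
If $X_1,\dots,X_n$ are independent, then
\[
U(X^n)\le\Delta(X^n)\le U(X^n)+\log13+\Big(1+\frac1e\Big)\log e<U(X^n)+5.7.
\]
\end{theorem}
\begin{proof}
Theorem~\ref{general} gives the lower bound and the case $n=1$, so let $n\ge2$. The key will name the least likely symbol in the dataset, and will be refined just enough for Lemma~\ref{exact} to apply.

\emph{Step 1: the least likely symbol.} Order all pairs $c=(j,y)$, $y\in\X_j$, by nonincreasing $t_c=p_j(y)$, breaking ties arbitrarily. Append a last element $*$ with $t_*=\min_{j,y}p_j(y)$. Say that sample $j$ \emph{owns} $(j,y)$, and that no sample owns $*$.

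Fix $\epsilon\in(0,1)$. With probability $\epsilon$, independently of the data, let $C=*$. Otherwise let $C$ be the last of the pairs $(i,X_i)$ in the order. Then
\begin{equation}\label{tC}
\E\log(1/t_C)=(1-\epsilon)U(X^n)+\epsilon\log(1/t_*).
\end{equation}
From now on we consider only values of $C$ with positive probability.

Given $C=c$, the samples are independent. The owner of $c$ is constant. Every other $X_i$ has the pmf $a^i_c$ obtained by conditioning $p_i$ on $\{x:(i,x)\prec c\}$. Consequently, if $c\preceq c'$ and $i$ owns neither of them, then
\begin{equation}\label{nested}
a^i_c(x)>0\quad\Longrightarrow\quad a^i_{c'}(x)\ge p_i(x)\ge t_c.
\end{equation}
For $c=(j,y)$ we also have
\begin{equation}\label{mass}
\Prb(C=c)=(1-\epsilon)\,t_c\prod_{i\ne j}\Prb\big((i,X_i)\preceq c\big)\ge t_c\,\Prb(C\preceq c).
\end{equation}

\emph{Step 2: the key.} Divide $[0,1)$ into consecutive half-open intervals $I_c$ of lengths $\Prb(C=c)$, following the order. The points of $I_c$ inherit the owner of $c$. Given $(C,X^n)$, draw $V$ uniformly from $I_C$, so that $V$ is uniform on $[0,1)$. Let $\lambda_i(v)$ be the measure of the set of points of $[v,1)$ not owned by $i$, and put
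\[
\tau(v)=\min\{\lambda_i(v):i\in[n]\text{ does not own }v\}.
\]
The function $\tau$ decreases on each $I_c$. It is at least $\epsilon$ outside $I_*$, and it equals $1-v$ on $I_*$. We claim that
\begin{equation}\label{tau}
\Prb(\tau(V)\le s)\le2s\qquad\text{for all } s>0.
\end{equation}
Indeed, $\{\tau\le s\}$ is the union of the sets $D_i=\{v\text{ not owned by }i:\lambda_i(v)\le s\}$. Choose $i$ for which $v_0=\inf D_i$ is smallest. The union lies in $[v_0,1)$, so its points not owned by $i$ have measure at most $\lambda_i(v_0)\le s$. A point $v$ of the union that is owned by $i$ lies in some $D_j$ with $j\ne i$. The part of $[v,1)$ owned by $i$ then has measure at most $\lambda_j(v)\le s$. The points owned by $i$ with this property have measure at most $s$, which proves \eqref{tau}.

Cut each $I_c$ into atoms from left to right. The atom that starts at $v$ has length $t_c\tau(v)/6$. If less than this remains of $I_c$, the remainder forms one \emph{short} atom. Each $I_c$ with $c\ne*$ contains finitely many atoms. The interval $I_*$ is exhausted by a geometric sequence of atoms, none of them short. Let $Z$ be the atom containing $V$, and let $w_z$ be the length of $z$. Given $Z=z\subseteq I_c$, the dataset has the same law as given $C=c$.

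\emph{Step 3: the entropy of the key.} For $v\in I_c$ put $g(v)=t_c\min\{v,\tau(v)/6\}$. If $z$ is not short, then $w_z\ge g$ on $z$. If $z\subseteq I_c$ is short and starts at $v_0$, put $r_c=\min\{\Prb(C=c),t_c\tau(v_0)/6\}$. By \eqref{mass}, $r_c\ge g$ on $z$. Since $w\log(r/w)\le r(\log e)/e$ for all $w,r>0$,
\[
w_z\log\frac1{w_z}\le\int_z\log\frac1{g(v)}\,dv+r_c\frac{\log e}e.
\]
The numbers $r_c$ sum to at most one, so $H(Z)\le\E\log(1/g(V))+(\log e)/e$.

By \eqref{tau}, the variable $G=\min\{V,\tau(V)/6\}$ satisfies $\Prb(G\le s)\le13s$. Hence
\[
\E\ln(1/G)\le\int_0^\infty\min\{1,13e^{-u}\}\,du=\ln13+1,
\]
and therefore
\begin{equation}\label{HZ}
H(Z)\le\E\log(1/t_C)+\log13+(1+1/e)\log e.
\end{equation}

\emph{Step 4: the roundings.} Fix $i$. On the atoms owned by $i$ the value of $X_i$ is determined, and we let $F_i$ take that value. Number the other atoms $1,2,\dots$ from left to right. For such an atom $z\subseteq I_c$, write $t_z=t_c$, $a_z=a^i_c$ and $T_z=\sum_{z'\ge z}w_{z'}$. Since $T_z$ is the value of $\lambda_i$ at the left end of $z$,
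\[
w_z\le t_zT_z/6,\qquad T_{z+1}\ge\tfrac56T_z.
\]
Define the finite blocks $\mathcal B_b=\{z:2^{-b}T_1<T_z\le2^{1-b}T_1\}$. Let $\rho_b$ be the largest $T_z$ not exceeding $2^{1-b}T_1$. Then $\rho_b>\frac56\,2^{1-b}T_1$ and $m_b=\rho_b-\rho_{b+1}>0$. It follows that
\[
m_{b+1}\ge\big(\tfrac56-\tfrac12\big)2^{-b}T_1=\tfrac13\,2^{-b}T_1.
\]
Let $z\in\mathcal B_b$ with $a_z(x)>0$, and let $z'\in\mathcal B_{b+1}$. By \eqref{nested},
\[
w_z\le\tfrac16\,t_z\,2^{1-b}T_1\le t_z\,m_{b+1}\le a_{z'}(x)\,m_{b+1}.
\]
This is \eqref{slack}, so Lemma~\ref{exact} extends $F_i$ to an exact rounding of $(w,p_{X_i|Z})$.

Lemma~\ref{key} now gives $\Delta(X^n)\le H(Z)$. Use \eqref{tC} and \eqref{HZ}, and let $\epsilon\to0$.
\end{proof}

\begin{remark}
For independent samples with $H(X^n)\to\infty$, the efficiency tends to one if and only if $U(X^n)=o(H(X^n))$. No bound on the alphabets is needed.
\end{remark}

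\begin{example}
For i.i.d.\ Bernoulli$(q)$ samples with $q\le1/2$, \eqref{old} places $\Delta$ between $H(X_1)$ and $\log(n+1)$. Theorem~\ref{main} gives $\Delta=(1-(1-q)^n)\log(1/q)+O(1)$, uniformly in $n$ and $q$. For fixed $q$ the loss is bounded. For $q=1/n$ it is $(1-1/e)\log n+O(1)$, although $H(X_1)\to0$.
\end{example}

\section{Asymptotic performance on large datasets}\label{s4}

\subsection{Identically distributed samples}
Let the samples be i.i.d.\ with pmf $p$ on $\X$, and put $p_{\min}=\min_xp(x)$ and $N=\lceil1/p_{\min}\rceil$. In this case there is a simpler key, with a better constant.

\begin{proposition}\label{explicit}
For every integer $L\ge1$ there is a private mapping with finite output alphabet such that
\[
H(X^n|Y)\le\log N+2+2^{-L}n\log|\X|.
\]
It can be sampled with $O(nLN^2)$ expected arithmetic operations and uniform random draws.
\end{proposition}
\begin{proof}
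See Appendix~\ref{appB}.
\end{proof}

With $L=\lceil2\log n\rceil$ and $p$ fixed, this gives a bounded loss in time $O(n\log n)$. By comparison, the heuristics of \cite[Section V-C]{RRG} lose a constant fraction of the entropy of biased coins.

\begin{definition}
Let $\kappa(p)$ be the infimum of $H(w)$ over the pmfs $w$ on countable sets for which $(w,a)$, with $a_z=p$ for all $z$, has an exact rounding.
\end{definition}

Conditions (R1) and (R2) say that the message $F(Z)$, the key $Z$ and the ciphertext $F$ are pairwise independent. In the terms of~\cite{Ho}, this is an error-free perfect secrecy system with zero excess key consumption. The elementary lower bound on $\kappa$ below, and the uniform key in Remark~\ref{rem}, belong to that setting, and we claim no novelty for them.

\begin{theorem}\label{iid}
The loss $\Delta(X^n)$ is nondecreasing in $n$, and
\[
\lim_{n\to\infty}\big[nH(p)-\hat I_s(X^n)\big]=\kappa(p).
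\]
The infimum defining $\kappa(p)$ is attained, and $\log(1/p_{\min})\le\kappa(p)\le\log N+2$.
\end{theorem}
\begin{proof}
A variable that is private for $X^{n+1}$ is private for $X^n$, so $\Delta(X^n)$ is nondecreasing. Let $\Delta_\infty$ be its limit. Lemma~\ref{key} gives $\Delta_\infty\le\kappa(p)$. Letting $L\to\infty$ in Proposition~\ref{explicit} gives $\Delta_\infty\le\log N+2$.

For the converse, take an optimal $Y$ for each $n$, and put $d(y)=\E[\|\pi(X^n)-p\|_1\mid Y=y]$. By \eqref{type}, some value $y_n$ satisfies
\[
H(\mu_{y_n})+n^{1/4}d(y_n)\le\Delta_\infty+|\X|^{1/2}n^{-1/4}.
\]
In particular, $d(y_n)\to0$. List the support of $\mu_{y_n}$ as $x^n(1),x^n(2),\dots$, with masses $w^{(n)}_1\ge w^{(n)}_2\ge\cdots$. Pad the list with arbitrary sequences of mass zero. Let $J$ be uniform on $[n]$, and let $F^{(n)}(z)$ be the $J$-th entry of $x^n(z)$. Since $\mu_{y_n}\in\mathbb S$,
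\begin{equation}\label{loadn}
\sum_zw^{(n)}_z\delta_{F^{(n)}(z)}=p\quad\text{surely}.
\end{equation}
Also, $F^{(n)}(z)$ has pmf $\pi(x^n(z))$, and
\begin{equation}\label{margn}
w_z^{(n)}\,\|\pi(x^n(z))-p\|_1\le d(y_n).
\end{equation}

Because $w^{(n)}_z\le1/z$, we have $\sum_{z>m}w^{(n)}_z\le H(w^{(n)})/\log m$, so the pmfs $w^{(n)}$ are tight. Along a subsequence, $w^{(n)}$ converges in $\ell_1$ to a pmf $w$, and $F^{(n)}$ converges in law to some $F$ on the compact space $\X^{\mathbb N}$. The map $f\mapsto\sum_zw_z\delta_{f(z)}$ is continuous on that space, so \eqref{loadn} gives (R2). For each $z$ with $w_z>0$, \eqref{margn} gives (R1). By Fatou's lemma, $\kappa(p)\le H(w)\le\Delta_\infty$. This proves the limit and the attainment.

Finally, by (R1) each atom is sent to the least likely symbol with positive probability. Then (R2) forces $w_z\le p_{\min}$, so $H(w)\ge\log(1/p_{\min})$.
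\end{proof}

\begin{remark}\label{rem}
We have $\kappa(p)=\log(1/p_{\min})$ exactly when every $p(x)$ is an integer multiple of $p_{\min}$. Indeed, equality forces all $w_z$ to equal $p_{\min}$, and (R2) applies. Conversely, for such $p$ one takes a uniform key on $N$ atoms and a uniformly random table with type $p$.
\end{remark}

\begin{example}\label{jump}
A fair coin has $\kappa=1$. Now let $p=(q,1-q)$ with $1/2<q<1$, and let $w_1\ge w_2$ be the two largest weights of an optimal key. Both atoms are sent to the likelier symbol with probability at least $2q-1>0$. Hence $w_1+w_2\le q$. As $w_1\le1-q<1/2$,
\[
\kappa(p)\ge w_1\log\frac1{w_1}+(1-w_1)\log\frac1{w_2}\ge\frac12\log\frac1{w_1w_2}\ge\log\frac2q.
\]
So an arbitrarily small bias raises the limiting loss from one bit to nearly two or more. Since $U\le\log(1/(1-q))$, the constant in Theorem~\ref{main} cannot be smaller than $1$.
\end{example}

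\subsection{Samples with memory}
The loss remains bounded under finite-state memory, even if whole windows of samples must be protected. For such windows, the argument of \cite[Corollary 4.1]{RRG} gives a loss of $O(\log n)$.

\begin{theorem}\label{markov}
Let $(S_t)$ be a stationary Markov chain on a finite set, let $X_t$ be a fixed function of $S_t$, and let $k\ge1$. There is a constant $K$ with the following property. For every $n$, some $Y$ is independent of each window $(X_t,\dots,X_{t+k-1})$ within $X^n$ and satisfies $H(X^n|Y)\le K$.
\end{theorem}
\begin{proof}
See Appendix~\ref{appC}.
\end{proof}

Irreducibility is not assumed. So the theorem covers samples that are i.i.d.\ given a finite latent variable $W$, by taking $S_t=(W,X_t)$. It does not extend to all ergodic sources.

\begin{example}\label{sturm}
Let $\alpha=(\sqrt5-1)/2$, let $V$ be uniform on $[0,1)$, and put $S_t=\lfloor V+t\alpha\rfloor-\lfloor V+(t-1)\alpha\rfloor$. This binary process is stationary and ergodic, and
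\[
S_1+\dots+S_m=\lfloor m\alpha\rfloor+1\{V\ge1-\{m\alpha\}\}.
\]
Thus $S^n$ is equivalent to the cell containing $V$ when $[0,1)$ is cut at the points $1-\{m\alpha\}$, $m\in[n]$. If $Y$ is private, the conditional means of these partial sums do not depend on $Y$. They determine the probabilities of the cells, so $Y$ is independent of $S^n$.

Take a Fibonacci number $f\in[n/2,n]$. There is $f'$ coprime to $f$ with $|\alpha-f'/f|<1/f^2$. So, modulo one, the first $f$ cut points lie within $1/f$ of distinct multiples of $1/f$. Every cell therefore has length at most $3/f\le6/n$, and $H(S^n)\ge\log(n/6)$.

Now let $X_t=(S_t,R_t)$, where the $R_t$ are fair coins independent of each other and of $V$. This source is stationary and ergodic, with entropy rate one. Together with \eqref{old}, we obtain $\log(n/6)\le\Delta(X^n)\le\log(3n+1)$.
\end{example}

\subsection{Noisy measurements of a latent feature}
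Let $W$ be finite-valued, and let the samples be i.i.d.\ given $W$ according to $p_{X|W}$. Merging values of $W$ with the same conditional pmf does not change $I_s$, so we assume these pmfs are distinct. Let $C_1(0)$ be the maximum of $I(W;Q)$ over Markov chains $X-W-Q$ with $Q$ independent of $X$. By \cite[Theorem 3]{RRG}, $I_s(W,X^n)\to C_1(0)$; no rate is given there.

\begin{theorem}\label{rate}
There are constants $c,K>0$, depending only on $p_{W,X}$, such that
\[
-Ke^{-cn}\le I_s(W,X^n)-C_1(0)\le K/\sqrt n.
\]
For some $p_{W,X}$, the difference is at least a positive multiple of $1/\sqrt n$ for all large $n$.
\end{theorem}
\begin{proof}
See Appendix~\ref{appD}.
\end{proof}

\section{Conclusions}\label{s5}
For independent data, the cost of perfect sample privacy is set by the least likely sample, up to an absolute constant. This gives the synergistic entropy of~\cite{FL} an operational meaning. The logarithmic loss allowed by \eqref{old} does not occur for a fixed i.i.d.\ or stationary hidden Markov source, although it does occur for some ergodic sources.

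Some questions remain open. We know only that the best constant in Theorem~\ref{main} lies between $1$ and $5.7$. The limit $\kappa(p)$ is an optimization over countable keys, and we have a closed form only in the case of Remark~\ref{rem}. Finally, Proposition~\ref{latent} determines the loss for the worst latent feature, and a particular feature may cost much less.

\appendices
\section{Proof of Lemma~\ref{approx}}\label{appA}
Number the atoms $1,\dots,m$ by nonincreasing weight. Build a network in which each atom $z$ supplies one unit of flow and has an arc to a node $(z,x)$ whenever $a_z(x)>0$. Join $(z,x)$ to $(z+1,x)$, or to a sink if $z=m$. Constrain the flow on this last arc to lie between the floor and the ceiling of $\sum_{z'\le z}a_{z'}(x)$.

The array $a$ defines a feasible flow. All bounds are integers, so this flow is a convex combination of integral feasible flows. The combination defines a random map $F$ that satisfies (R1). For each $x$, the partial sums of $1\{F(z)=x\}-a_z(x)$ lie in $[-1,1]$, and the terms with $a_z(x)=0$ vanish. Summation by parts over the remaining atoms gives the bound.

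\section{Proof of Proposition~\ref{explicit}}\label{appB}
Let $u$ be a real vector with integer sum. Add one uniform variable on $[0,1)$ to all its partial sums, take floors, and take successive differences. This is systematic sampling. It gives an integer vector $\operatorname{Rd}(u)$ with mean $u$ and the same sum, each entry of which is the floor or the ceiling of the corresponding entry of $u$.

Using fresh randomness at each step, define vectors indexed by $\X$:
\[
s_L=\operatorname{Rd}\big(N(2^L-1)p\big),\qquad s_{k-1}=\operatorname{Rd}\big((s_k-Np)/2\big)\quad(k=L,\dots,2),\qquad s_0=0.
\]
By induction, $s_k$ has sum $N(2^k-1)$, and $d_k=s_k-N(2^k-1)p$ has mean zero. Moreover $\|d_L\|_\infty<1$ and $\|d_{k-1}\|_\infty<1+\|d_k\|_\infty/2$, so $\|d_k\|_\infty<2$ for all $k$.

Put $\nu_k=s_k-2s_{k-1}$. This integer vector has sum $N$ and mean $Np$. It is also nonnegative, because $Np(x)\ge1$. Indeed, for $k\ge2$ we have $s_{k-1}(x)\le\lceil(s_k(x)-1)/2\rceil\le s_k(x)/2$, and for $k=1$ we have $s_1(x)>Np(x)-2\ge-1$. Finally, $q=p-d_L/N$ is a pmf with mean $p$.

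The key $Z$ takes the value $(k,j)\in[L]\times[N]$ with probability $2^{-k}/N$, and the value $*$ with probability $2^{-L}$. It is a function of a geometric variable of entropy $2$ and a uniform variable on $[N]$, so $H(Z)\le\log N+2$.

A \emph{table} consists of $q$ and $L$ rows. Row $k$ is a uniformly random arrangement of $N$ symbols with counts $\nu_k$. At the key $(k,j)$ the table outputs entry $j$ of row $k$. At the key $*$ it outputs a fresh draw from $q$. Given the key, the output has pmf $p$. Given the table, its pmf is
\[
\sum_{k=1}^L2^{-k}\frac{\nu_k}N+2^{-L}q=2^{-L}\Big(\frac{s_L}N+q\Big)=p.
\]
Let $Y$ consist of $n$ independent tables, and let $X_i$ be the output of table $i$ at the common key $Z$. Then $X^n$ is i.i.d.\ and independent of $Z$, and $Y$ is private. Moreover, $H(X^n|Y)\le H(Z)+\Prb(Z=*)\,n\log|\X|$.

To sample $Y$ given $x^n$, first draw $Z$. Then, for each $i$, draw tables until the output at $Z$ equals $x_i$. This takes $1/p(x_i)\le N$ attempts on average, and each attempt costs $O(LN)$ operations.

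\section{Proof of Theorem~\ref{markov}}\label{appC}
The $k$-blocks of $(S_t)$ form another stationary finite Markov chain. So it suffices to treat $k=1$ and $X_t=S_t$. Let $\mathcal S$ be the set of states of positive probability, all of which are recurrent, and let $P$ be the transition matrix. Choose $r$ such that $P^r$ is block diagonal with strictly positive blocks. These blocks are the cyclic classes.

We may condition on the class of $S_0$. To see this, construct a private disclosure for each class independently, publish all of them, and take the data from a class drawn independently with the right probabilities. The result is private, and the conditioning adds at most $\log|\mathcal S|$ to the largest of the losses.

Fix a class, and let $\omega$ be the common pmf of $S_0,S_r,S_{2r},\dots$ on it. Let $g_s$ be the pmf of the segment $(S_1,\dots,S_r)$ given $S_0=s$. Choose $\gamma>0$ no larger than any nonzero value of $\omega$ or of any $g_s$. Then $P^r(s,s')\ge\gamma$ within the class. Take an integer
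\[
M\ge\max\{4/\gamma^2,\ 6|\mathcal S|^{r+1}/\gamma\},
\]
and a key whose $b$-th block consists of $M$ atoms of weight $2^{-b}/M$, for $b\ge1$. Its entropy is $\log M+2$.

We assign a random path to every atom, keeping two properties at each time $jr$:
\begin{itemize}
\item[(i)] the atoms in state $s$ have total weight $\omega(s)$;
\item[(ii)] every block has at least $\gamma M/2$ atoms in each state of the class.
\end{itemize}
At time $0$, apply Lemma~\ref{exact} with $a_z=\omega$. Condition \eqref{slack} holds because $M\ge2/\gamma$. By \eqref{blockerr}, each count in a block is within $3$ of its target, so (i) and (ii) hold.

At time $jr$, condition on all earlier choices. For each state $s$, apply Lemma~\ref{exact} to the atoms in that state, with $a_z=g_s$. By (ii), $m_{b+1}\ge\gamma2^{-b}/4$. Hence $\gamma m_{b+1}\ge2^{-b}/M$, which gives \eqref{slack}. The rounding of any block depends on only finitely many earlier choices, so the construction is measurable.

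By (R2), the atoms that start at $s$ and follow a segment $\sigma$ have total weight $\omega(s)g_s(\sigma)$. This gives (i) at time $(j+1)r$, and the correct marginal at every intermediate time. By \eqref{blockerr}, the number of such atoms in each block is within $3$ of its target. So the number of atoms of a block that arrive at a given state is at least $\gamma M-3|\mathcal S|^{r+1}\ge\gamma M/2$, which gives (ii).

By (R1), the path of each atom has the law of the chain. Let $Y$ list all the paths up to time $n$, and let the data be the path of an independent key $Z$. Given $Y$, every sample has its correct marginal, so $Y$ is private. Also $H(S^n|Y)\le H(Z)=\log M+2$.

\section{Proof of Theorem~\ref{rate}}\label{appD}
\emph{Upper bound.} Let $p=p_W$, let $A$ be the matrix with columns $A_w=p_{X|W=w}$, and put $\varphi(q)=D(q\|p)$. Let $\mathbb K$ be the polytope of pmfs $q$ with $Aq=Ap$. Then $C_1(0)$ is the value at $p$ of the upper concave envelope of $\varphi$ on $\mathbb K$. As $p$ has full support, it lies in the relative interior of $\mathbb K$. So there is an affine function $\ell$ with $\ell\ge\varphi$ on $\mathbb K$ and $\ell(p)=C_1(0)$. We claim that, for some $K_0$ and every pmf $q$,
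\begin{equation}\label{lip}
\varphi(q)-\ell(q)\le K_0\|A(q-p)\|_1.
\end{equation}
The left side is convex, and the right side depends only on $Aq$. We may therefore assume that $q$ is a vertex of the polytope of pmfs with the same image under $A$. The columns of $A$ indexed by $B=\operatorname{supp}q$ are then linearly independent. There are finitely many such sets $B$, and we treat each separately.

If no pmf supported in $B$ lies in $\mathbb K$, then $\|A(q-p)\|_1$ is bounded away from zero on such pmfs, and \eqref{lip} holds. Otherwise, let $v\in\mathbb K$ be supported in $B$. Linear independence gives $\|q-v\|_1=O(\|A(q-p)\|_1)$. For each fixed $u\in[0,1]$, including $u=0$, the difference $t\log t-u\log u$ is at most a constant times $|t-u|$ for $t\in[0,1]$. Hence $(\varphi-\ell)(q)\le(\varphi-\ell)(v)+O(\|q-v\|_1)$. Since $(\varphi-\ell)(v)\le0$, this proves \eqref{lip}.

Let $Y$ be private, and let $q_Y$ be the posterior of $W$. Privacy gives $\E[\pi(X^n)|Y]=Ap$, so $A(q_Y-p)=\E[A_W-\pi(X^n)\,|\,Y]$. By \eqref{lip}, and by \eqref{type} applied given $W$,
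\[
I(W;Y)-C_1(0)=\E[(\varphi-\ell)(q_Y)]\le K_0\,\E\|A_W-\pi(X^n)\|_1\le K_0\sqrt{|\X|/n}.
\]

\emph{Lower bound.} Let $Q$ be any private variable, possibly generated from both $W$ and $X^n$. As in \cite{RRG}, we simulate it from the data. Draw $(W',Y)$ from the conditional law of $(W,Q)$ given $X^n$, conditionally independently of $W$. Then $Y$ is private, $W-X^n-Y$ holds, and $I(W';Y)=I(W;Q)$. The columns of $A$ are distinct, so $W$ can be estimated from $X^n$ with exponentially small error probability. The same estimator recovers $W'$, so $\Prb(W'\ne W)$ is exponentially small. By Fano's inequality,
\begin{equation}\label{sim}
I_s(W,X^n)\ge I(W;Y)\ge I(W;Q)-H(W'|W)\ge I(W;Q)-Ke^{-cn}.
\end{equation}
Taking the $Q$ that attains $C_1(0)$, generated from $W$ alone, gives the lower bound.

\emph{Sharpness.} Let $W$ be uniform on $\{0,1,2\}$, and let $X$ be Bernoulli with respective means $\frac18,\frac58,\frac68$. Thus $\E X=\frac12$. Consider variables $Q\in\{1,2\}$ with $Q=W$ when $W\ne0$. Let $f(\theta)=I(W;Q)$, where $\theta=\Prb(Q=1|W=0)$. The polytope $\mathbb K$ is the segment with endpoints $(\frac14,\frac34,0)$ and $(\frac25,0,\frac35)$. These are the posteriors at $\theta=\frac13$, so $C_1(0)=f(\frac13)$. Moreover, $f'(\frac13)=\frac13\log\frac58<0$.

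Let $\bar X$ be the sample mean, and put
\[
\sigma=\operatorname{sgn}(\bar X-\tfrac18),\qquad d_n=\E\big[\,|\bar X-\tfrac18|\ \big|\ W=0\big],\qquad\theta_n=\frac{1-d_n}3.
\]
By the central limit theorem, $\sqrt n\,d_n$ tends to a positive constant. For large $n$, define $Q$ on $\{W=0\}$ by
\[
\Prb(Q=1\mid W=0,X^n)=\theta_n-\tfrac18\big(\sigma-\E[\sigma|W=0]\big).
\]
Then
\[
\E\big[(\bar X-\tfrac12)1\{Q=1\}\big]=\tfrac13\big(-\tfrac38\theta_n-\tfrac18d_n+\tfrac18\big)=0.
\]
The construction is symmetric in the samples, and they are binary, so $Q$ is independent of each of them. Finally,
\[
I(W;Q)=f(\theta_n)=C_1(0)+\tfrac19\,d_n\log\tfrac85+O(1/n),
\]
and \eqref{sim} completes the proof.

\end{document}
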